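\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\BL}{\mathrm{BL}}
\allowdisplaybreaks

\begin{document}
\title[Mean field and kinetic limits of reaction-diffusion models]{Mean Field and Kinetic Limits of Particle-Based Stochastic Reaction-Diffusion Models}
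\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Doi's volume reactivity model for general reaction networks. For fixed reaction kernels we prove convergence to the mean field equations at the optimal rate, on their whole interval of existence and with no bound on the population. We then let the reaction radius $\eps$ shrink as the system size $\gamma$ grows. For every network with at most two reactants and two products, in every dimension, for arbitrary positive diffusivities, and with no relation imposed between $\gamma$ and $\eps$, the particle system is asymptotic to a local reaction-diffusion system whose rates come from a two-particle problem. The error is polynomially small up to and including the kinetic (Smoluchowski) scaling, which is exactly where the mean field equations cease to hold.
\end{abstract}
\maketitle

\section{Introduction}

Particle-based stochastic reaction-diffusion models follow each molecule of a chemical system. In the volume reactivity model of Doi \cite{Doi}, molecules are Brownian points, and a pair reacts at a rate that depends on its positions. Such models are expensive to simulate, so one wants to know which deterministic equation describes them when the population is large.

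Isaacson, Ma and Spiliopoulos \cite{IMS} showed that, as the system size $\gamma$ tends to infinity, the concentration fields converge to the solution of a system of partial integro-differential equations (PIDEs). Their theorem has three restrictions. It assumes an a priori bound on the total concentration, which excludes $\varnothing\to A$ and $A\to2A$. It gives no rate. It also keeps the kernels fixed, although the reaction radius $\eps$ of a molecule is far below the scale on which concentrations vary. They conjecture that the first restriction can be lifted, and they leave rates as an open question for networks that do not conserve particle number.

We remove all three restrictions. Theorem \ref{thm:fixed} treats fixed kernels, with no population bound, and gives the optimal rates: $\gamma^{-1/2}$ for the concentration fields and $\gamma^{-1}$ for the correlation functions. Our main result, Theorem \ref{thm:main}, lets $\gamma\to\infty$ and $\eps\to0$ together in an arbitrary way. The outcome is governed by
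\begin{equation}\label{eq:theta}
\theta=\gamma^{-1}\quad(d=1),\qquad \theta=\gamma^{-1}\log(1/\eps)\quad(d=2),\qquad \theta=\gamma^{-1}\eps^{2-d}\quad(d\ge3).
\end{equation}

As an illustration, take $A+B\rightleftarrows C$ in $\R^3$. An $A$ and a $B$ within distance $\eps$ bind at rate $3k/(4\pi\gamma\eps^3)$. A $C$ unbinds at rate $k'$, and the separation of the products is uniform in the ball of radius $\eps$. If $\theta$ is held fixed, we obtain the limit
\begin{equation}\label{eq:intro}
(\partial_t-D_A\Delta)A=(\partial_t-D_B\Delta)B=-(\partial_t-D_C\Delta)C=-\frac{3(s-\tanh s)}{s^3}\,(kAB-k'C),
\end{equation}
where $s^2=3k\theta/(4\pi(D_A+D_B))$. The prefactor tends to $1$, its mean field value, only as $\theta\to0$.

The theory of \cite{IMS} has been extended to Gaussian fluctuations \cite{HIMS}, to drift \cite{HILS} and to Langevin dynamics \cite{ILS}. These works fix the kernels, and the most recent one still assumes the population bound. Popovic and V\'eber \cite{PV} obtain qualitative multiscale limits for general networks. Lim, Lu and Nolen \cite{LLN} give rates for reactions $A+B\to C+D$, which conserve particle number. The limit $\eps\to0$ of the PIDEs, taken after $\gamma\to\infty$, is studied in \cite{IMS2}. Joint limits are known for moderate interactions \cite{Oel} and for a locally interacting model of the KPP equation \cite{FH}.

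In the kinetic regime $\theta\asymp1$, Lang and Nguyen \cite{LN} and Sznitman \cite{Sz} treated coagulating and annihilating spheres with a single diffusivity. The closest work to Theorem \ref{thm:main} is that of Hammond and Rezakhanlou \cite{HR1,HR2}, who derive Smoluchowski's coagulation equation, without a rate. They allow infinitely many masses, which we do not, but coagulation is their only reaction. In a general network a particle may speed up and slow down repeatedly, and the products of a reaction may at once react with each other. We know of no earlier kinetic limit for general networks.

Several ideas are borrowed. The pair corrector of Section \ref{ss:ident}, and the use of a Green function to count collisions, come from \cite{HR1}. Lemma \ref{lem:mass} is a particle analogue of the H\"older estimates behind global regularity for quadratic systems with mass control \cite{CGV,FMT,BDD}. Theorem \ref{thm:fixed} uses the expansion along the nonlinear flow developed in \cite{Ko,MMW}. The main new ingredients are Lemmas \ref{lem:mass} and \ref{lem:three}, which exclude clustering and triple encounters however the particles switch between diffusivities.

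One question remains open. The exponent in Theorem \ref{thm:main} is small, and we do not obtain the optimal rate uniformly in $\eps$.

Sections \ref{s:notation}--\ref{s:assump} set up the model. Section \ref{s:main} contains the results and examples. Sections \ref{s:fixed} and \ref{s:short} give the details of the proofs.

\section{Notation and preliminary definitions}\label{s:notation}

A particle is a point $p=(x,j)$ of $E=\R^d\times\{1,\dots,J\}$. Species $j$ has diffusivity $D_j>0$. We write $D_-$ and $D_+$ for the smallest and largest diffusivity, and $D_{ij}=D_i+D_j$. Functions on $E$ are identified with $\R^J$-valued functions on $\R^d$, and densities are identified with measures. We write $|m|$ for the total variation of a measure, and
\[
\|m\|_\BL=\sup\{\la f,m\ra:\ \|f\|_\infty\le1,\ \mathrm{Lip}(f)\le1\}.
\]

A configuration is a finite point measure $\nu$ on $E$. The measure $\nu^{(n)}$ on $E^n$ counts ordered $n$-tuples of distinct particles. For $\gamma\ge2$ we put $\mu=\nu/\gamma$ and $\mu^{(n)}=\gamma^{-n}\nu^{(n)}$. When a scalar function of positions is integrated or convolved against these measures, types are ignored. For $\varphi$ on $\R^d$ we abbreviate $\la\varphi(x_1-x_2),\mu^{(2)}\ra$ to $\la\varphi,\mu^{(2)}\ra$.

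Finally, $P_s=e^{s\Delta}$ has kernel $H_s$, $(\cL f)_j=D_j\Delta f_j$, and $S_t=e^{t\cL}$.

\section{Generator and process level description}\label{s:gen}

For $0\le n\le n_*$, let $\Lambda_n(p_1,\dots,p_n;d\pi)$ be a symmetric kernel from $E^n$ to configurations. Particles diffuse independently, and each unordered $n$-tuple is replaced by products $\pi$ at rate $\gamma^{1-n}\Lambda_n$. In the notation of \cite{IMS}, $\Lambda_n$ is the sum of $K_\ell m_\ell$ over the reactions of order $n$. The process $\nu_t$ is constructed jump by jump up to its explosion time, and has generator
\[
\cA\Phi(\nu)=\sum_{(x,j)\in\nu}D_j\Delta_x\Phi(\nu)+\sum_n\frac{\gamma^{1-n}}{n!}\iint\Big[\Phi\Big(\nu-\sum_k\delta_{p_k}+\pi\Big)-\Phi(\nu)\Big]\Lambda_n(p;d\pi)\,\nu^{(n)}(dp).
\]
Set $B_nf(p)=\int(\la f,\pi\ra-\sum_kf(p_k))\Lambda_n(p;d\pi)$ and $\la f,Q(m)\ra=\sum_n\la B_nf,m^{\otimes n}\ra/n!$. The mean field PIDEs of \cite{IMS}, in mild form, are
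\begin{equation}\label{eq:pide}
\xi_t=S_t\xi_0+\int_0^tS_{t-s}Q(\xi_s)\,ds .
\end{equation}
Under Assumption \ref{as:bdd} below, $Q$ is locally Lipschitz in total variation and its loss part is a bounded multiple of $m$. Hence \eqref{eq:pide} has a unique nonnegative solution up to a maximal time $T_0$, which is finite only if the mass blows up.

\section{Assumptions on reaction rates and product placement}\label{s:assump}

\begin{assumption}\label{as:bdd}
The total masses of the kernels $\Lambda_n(p;\cdot)$ and the numbers of products are bounded.
\end{assumption}

This is all that Theorem \ref{thm:fixed} needs. For the short-range model, an \emph{outcome} $o$ is either $\varnothing$, a type $k$, or an ordered pair of types $(k,l)$.

\begin{assumption}\label{as:short}
Let $0<\eps\le1/2$. The reactions are as follows.
\begin{enumerate}
\item[(i)] Particles of type $j$ are created with intensity $\gamma b_j(x)\,dx\,dt$, where $b$ is bounded with compact support.
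\item[(ii)] A particle $(x,i)$ reacts with outcome $o$ at a constant rate $k_i^o$. The products are placed at points $x+\eps v$, where the offsets $v$ lie in the unit ball and have a joint law depending on $(i,o)$.
\item[(iii)] A pair $(x,i),(y,j)$ reacts with outcome $o$ at rate $\gamma^{-1}K_{ij}^o(x-y)$, where $K_{ij}^o=\eps^{-d}\bar K_{ij}^o(\cdot/\eps)$. The $\bar K_{ij}^o$ are bounded, measurable, supported in the unit ball, and consistent under exchange of the two reactants. A single product is placed on the segment $[x,y]$. If $o=(k,l)$, the products are $(x,k)$ and $(y,l)$.
\end{enumerate}
\end{assumption}

The placement rules in (iii) are those of \cite{IMS}, without mollification. We write $k_{ij}^o=\int K_{ij}^o$, $K_{ij}=\sum_oK_{ij}^o$ and $k_{ij}=\int K_{ij}$.

\begin{assumption}\label{as:init}
There are bounded, compactly supported densities $\rho_0,\rho^*\ge0$ on $E$ with $\E\mu_0^{(n)}\le(\rho^*)^{\otimes n}$ for all $n$. We put
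\[
\zeta=\gamma^{-1}+\eps+\E\|\mu_0-\rho_0\|_\BL .
\]
\end{assumption}

For Poisson data of intensity $\gamma\rho_0$, or for $\lfloor\gamma|\rho_0|\rfloor$ independent samples from $\rho_0/|\rho_0|$, one can take $\rho^*=\rho_0$. A partition into cubes then gives $\E\|\mu_0-\rho_0\|_\BL\le C\gamma^{-1/(d+2)}$.

\begin{definition}[Effective rates]\label{def:eff}
The \emph{pair process} has states $((i,j),z)$. The separation $z$ diffuses with generator $D_{ij}\Delta$. A reaction with outcome $o$ occurs at rate $\gamma^{-1}K_{ij}^o(z)$. If $o$ is a pair, the process continues from $(o,z)$, and otherwise it stops with result $o$. At rate $D_{ij}$ the pair is \emph{released}, and the process stops with result $(i,j)$.

Let $\Pi(\cdot\,|\,o,z)$ be the law of the result, with $\Pi(\cdot\,|\,o,z)=\delta_o$ if $o$ is not a pair. Let $\psi_{ij}(z)$ be the probability of release before any reaction. The effective rates are
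\[
\kappa_{ij}^{o'}=\sum_o\int K_{ij}^o(z)\psi_{ij}(z)\Pi(o'|o,z)\,dz,\qquad
\kappa_i^{o'}=\sum_ok_i^o\,\E\,\Pi(o'|o,w),
\]
where $w$ is the separation of the products in (ii).
\end{definition}

For $\lambda\in\R^J$ let $\lambda(o)$ be $0$, $\lambda_k$ or $\lambda_k+\lambda_l$ for the three kinds of outcome. The limiting system is the mass action system with the effective rates:
\begin{equation}\label{eq:rd}
\begin{gathered}
\partial_t\rho=\cL\rho+R(\rho)+b,\qquad \rho|_{t=0}=\rho_0,\\
\lambda\cdot R(u)=\sum_{i,o}\kappa_i^o(\lambda(o)-\lambda_i)u_i+\frac12\sum_{i,j,o}\kappa_{ij}^o(\lambda(o)-\lambda_i-\lambda_j)u_iu_j .
\end{gathered}
\end{equation}

The Feynman--Kac formula gives
\begin{equation}\label{eq:psi}
\psi_{ij}=1-(\gamma D_{ij})^{-1}(1-\Delta)^{-1}(K_{ij}\psi_{ij}).
\end{equation}
The kernel of $(1-\Delta)^{-1}$ is at least $c\gamma\theta$ on $|z|\le2\eps$, and its average over any ball of radius $\eps$ is at most $C\gamma\theta$. Thus $1-\psi_{ij}\le C\theta$ everywhere, and $\psi_{ij}\le1-c\theta\int K_{ij}\psi_{ij}$ on the support of $K_{ij}$. It follows that
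\begin{equation}\label{eq:kappa}
|\kappa_{ij}^o-k_{ij}^o|+|\kappa_i^o-k_i^o|\le C\theta,\qquad \sum_o\kappa_{ij}^o\le\frac{k_{ij}}{1+ck_{ij}\theta}.
\end{equation}
In particular the effective rates are bounded uniformly in $\gamma$ and $\eps$.

\section{Main results and examples}\label{s:main}

\begin{theorem}[Fixed kernels]\label{thm:fixed}
Let Assumption \ref{as:bdd} hold. Let $\nu_0$ consist of a fixed number of independent particles, with arbitrary and possibly degenerate laws. Let $\xi$ solve \eqref{eq:pide} with $\xi_0=\E\mu_0$, let $T<T_0$, and let $M\ge\sup_{t\le T}|\xi_t|$. There is an event $\Omega$ with $\PP(\Omega^c)\le C/\gamma$, on which there is no explosion by time $T$, such that
\begin{align}
\E\Big[1_\Omega\sup_{t\le T}|\la f,\mu_t-\xi_t\ra|^2\Big]&\le C\|f\|_{C^2}^2\,\gamma^{-1},\label{eq:strong}\\
\sup_{t\le T}\big|\E[1_\Omega\la F,\mu_t^{(k)}\ra]-\la F,\xi_t^{\otimes k}\ra\big|&\le C_k\|F\|_\infty\,\gamma^{-1}\label{eq:weak}
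\end{align}
for all $f\in C_b^2$ and all bounded measurable $F$ on $E^k$. The constants depend only on $T$, $M$, $d$, $n_*$, $D_+$ and the bounds in Assumption \ref{as:bdd}. If no reaction of order at least two increases the number of particles, then $T_0=\infty$ and the process never explodes.
\end{theorem}

Both rates are optimal. For $A\to\varnothing$ the number of particles is binomial, so its variance saturates \eqref{eq:strong}, and $k=2$, $F=1$ saturates \eqref{eq:weak}.

\begin{corollary}\label{cor:fixed}
Let Assumption \ref{as:bdd} hold and let $\xi$ solve \eqref{eq:pide} on $[0,T]$. Start the particle system from any random configuration, and displace every reaction product by at most $\eta\le1$. Then, for $\|f\|_{C^2}\le1$,
\[
\E\Big[1\wedge\sup_{t\le T}|\la f,\mu_t-\xi_t\ra|\Big]\le C\big(\gamma^{-1/2}+\eta+\E[1\wedge\|\mu_0-\xi_0\|_\BL]\big),
\]
where the supremum is infinite in case of explosion.
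\end{corollary}

The mollified placement densities of \cite{IMS} are such displacements, and countably many $f$ determine weak convergence. So the corollary contains the convergence theorem of \cite{IMS} and the extension conjectured there. Both statements are proved in Section \ref{s:fixed}.

\begin{theorem}[Main result]\label{thm:main}
Let $d\ge1$, let Assumptions \ref{as:short} and \ref{as:init} hold, and let $T<\infty$. The system \eqref{eq:rd} has a unique bounded and integrable solution on $[0,T]$. There is $\alpha>0$, depending only on $d$ and $D_+/D_-$, such that the following hold with constants independent of $\gamma$ and $\eps$.
\begin{enumerate}
\item[(a)] For every $\Theta<\infty$, if $\theta\le\Theta$ then
\[
\E\sup_{t\le T}\|\mu_t-\rho_t\|_\BL\le C_\Theta\,\zeta^\alpha .
\]
\item[(b)] If $\theta\ge1$ and $f\in C_b^4$, then
\[
\E\sup_{t\le T}|\la f,\mu_t-\rho_t\ra|\le C\|f\|_{C^4}(\theta^{-1}+\zeta^{1/6}).
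\]
\end{enumerate}
Consequently $\E\sup_{t\le T}|\la f,\mu_t-\rho_t\ra|\to0$ for all $f\in C_b^4$ whenever $\zeta\to0$, whatever the relation between $\gamma$ and $\eps$.
\end{theorem}

\begin{proof}
Existence and uniqueness are Lemma \ref{lem:pde}. Proposition \ref{prop:ident} and Lemma \ref{lem:mart} show that $\mu$ approximately solves a mollified form of \eqref{eq:rd}, and Section \ref{ss:stab} deduces (a) by duality. Part (b) is proved in Section \ref{ss:dilute}. For the last claim, use (a) where $\theta\le\Theta$ and (b) where $\theta>\Theta$, and then let $\Theta\to\infty$.
\end{proof}

\begin{corollary}\label{cor:mf}
In the setting of Theorem \ref{thm:main}, let $\xi^\eps$ solve \eqref{eq:pide} with $\xi^\eps_0=\rho_0$. If $\theta\le1$, then
\[
\E\sup_{t\le T}\|\mu_t-\xi^\eps_t\|_\BL\le C(\theta+\zeta^\alpha),
\]
with $C$ independent of $\gamma$ and $\eps$.
\end{corollary}

\begin{proof}
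Let $\bar\rho$ solve \eqref{eq:rd} with the bare rates $k$ in place of $\kappa$. Theorem \ref{thm:main}(a), \eqref{eq:kappa} and Lemma \ref{lem:pde} give $\E\sup_t\|\mu_t-\bar\rho_t\|_\BL\le C(\theta+\zeta^\alpha)$. Apply this to independent samples from $\rho_0/|\rho_0|$ and let $\gamma\to\infty$ with $\eps$ fixed. By Theorem \ref{thm:fixed} we get $\sup_t\|\xi^\eps_t-\bar\rho_t\|_\BL\le C\eps^\alpha$. The triangle inequality completes the proof.
\end{proof}

\begin{example}[The threshold is sharp]
Consider $A+B\to C$ with bare rate $k>0$ and overlapping initial densities of $A$ and $B$. If $\theta$ stays bounded below, then by \eqref{eq:kappa} the effective rate $\kappa$ stays below $k$ by a fixed amount. The mass of $C$ grows initially at rate $\kappa\int\rho_{0,A}\rho_{0,B}$ for $\rho$, and at rate $k\int\rho_{0,A}\rho_{0,B}$ for $\bar\rho$. So, as $\zeta\to0$, the mean field PIDEs approximate this particle system if and only if $\theta\to0$.
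\end{example}

\begin{example}[Reversible binding]
Consider the model of the introduction, with $D=D_A+D_B$ and $\theta$ fixed. After rescaling $z$ by $\eps$, equation \eqref{eq:psi} converges to $D\Delta\psi=\theta\bar K\psi$ with $\psi(\infty)=1$. In the unit ball, $\psi=\sinh(s|z|)/(s|z|\cosh s)$. Hence $\kappa\to3k(s-\tanh s)/s^3$, which is the binding rate computed in \cite{EC}. The effective unbinding rate is $k'\E\psi(w)=k'\kappa/k$. This gives \eqref{eq:intro}. In $d=2$, equation \eqref{eq:psi} gives instead $\kappa\to k/(1+k\theta/(2\pi D))$, as for coagulation in \cite{HR2}.
\end{example}

\begin{example}[New reactions]
The limiting network can be larger than the microscopic one. The reactions $A+B\to C+C'$ and $C+C'\to A'$ give a positive effective rate to $A+B\to A'$, because the products of the first reaction may react before they separate.
\end{example}

\section{Details of the proof of Theorem \ref{thm:fixed}}\label{s:fixed}

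Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,M+1]$ and to $0$ on $[M+2,\infty)$. Multiply all reaction rates by $\chi(|\mu|)$. The truncated process has mass bounded by a constant $M'\ge M+2$, and agrees with the original one until the mass exceeds $M+1$. In the next two subsections $\mu$ denotes the truncated process.

\subsection{Path level description}

We first remove the diffusion from the dynamics. When a particle is created, we sample its entire future Brownian path, and we extend the path as a constant to earlier times. This gives a pure jump process $\hat\mu_s$ of measures on $\hat E=C([0,T];\R^d)\times\{1,\dots,J\}$. Its kernels depend on time and obey the same bounds. The measure $\mu_s$ is the image of $\hat\mu_s$ under evaluation at time $s$.

Let $\hat Q_s$ be the corresponding mean field vector field, including the factor $\chi(\la1,m\ra)$. Let $\Phi_{s,t}$ be its flow, with time integrals of measures taken setwise. The flow preserves the convex set $\mathcal K=\{m\ge0:|m|\le M'\}$.

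Call a measure on $\hat E$ \emph{$s$-free} if, given the type and the path up to time $s$, the later increments are Brownian with the diffusivity of that type. Such measures form a closed linear space, which increases with $s$ and is preserved by $\hat Q_s$. By Picard iteration, $\hat\xi_s=\Phi_{0,s}(\E\hat\mu_0)$ is $s$-free. Its evaluation at time $s$ therefore solves the truncated form of \eqref{eq:pide}, and so equals $\xi_s$.

\begin{lemma}\label{lem:fixedtime}
For $t\le T$ and bounded measurable $F$ on $E^k$, the variable $X=\la F,\mu_t^{\otimes k}-\xi_t^{\otimes k}\ra$ satisfies $|\E X|\le C_k\|F\|_\infty/\gamma$ and $\E X^2\le C_k\|F\|_\infty^2/\gamma$.
\end{lemma}

\begin{proof}
Let $\|F\|_\infty=1$, and evaluate $F$ on paths at time $t$. Put
\[
U(s,m)=\la F,(\Phi_{s,t}m)^{\otimes k}\ra-\la F,\xi_t^{\otimes k}\ra .
\]
The field $\hat Q_s$ is a bounded polynomial kernel times a smooth function of the mass. By the variational equations and Gronwall's inequality, the first two derivatives of $U$ in $m$ are bounded on $\mathcal K$ in the total variation norm, and they are given by integration against bounded measurable functions. The flow property gives $\partial_sU+DU[\hat Q_s(m)]=0$ for almost every $s$.

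The jumps of $\hat\mu$ have size $O(\gamma^{-1})$ and total rate $O(\gamma)$, and $|\hat\mu^{(n)}-\hat\mu^{\otimes n}|\le C/\gamma$. By Taylor's formula, $U(s,\hat\mu_s)$ has drift $O(\gamma^{-1})$ and its martingale part has bracket $O(\gamma^{-1})$.

We have $X=U(t,\hat\mu_t)$ and $U(0,\E\hat\mu_0)=0$. Pass from $\E\hat\mu_0$ to $\hat\mu_0$ by replacing the law of one particle at a time by its Dirac mass. There are $O(\gamma)$ steps. Each changes $U(0,\cdot)$ by a martingale difference of size $O(\gamma^{-1})$ plus a remainder $O(\gamma^{-2})$. Both bounds follow.
\end{proof}

\subsection{Uniformity in time}

The process $\la f,\mu_t-\xi_t\ra$ is its initial value, plus a martingale with bracket $O(\|f\|_{C^1}^2/\gamma)$, plus
\[
\int_0^t\Big(\la\cL f,\mu_s-\xi_s\ra+\sum_n\frac1{n!}\big(\chi(|\mu_s|)\la B_nf,\mu_s^{(n)}\ra-\la B_nf,\xi_s^{\otimes n}\ra\big)\Big)ds .
\]
Note that $|\chi(|\mu_s|)-1|\le C|\la1,\mu_s-\xi_s\ra|$. Lemma \ref{lem:fixedtime} and Doob's inequality give $\E\sup_t|\la f,\mu_t-\xi_t\ra|^2\le C\|f\|_{C^2}^2/\gamma$.

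Taking $f=1$, the event $\Omega=\{\sup_{t\le T}|\mu_t|\le M+1\}$ has probability at least $1-C/\gamma$. On $\Omega$ the truncation is inactive. This proves \eqref{eq:strong}, and Lemma \ref{lem:fixedtime} gives \eqref{eq:weak}.

If reactions of order at least two do not increase the particle number, then $\frac d{dt}|\xi_t|\le C(1+|\xi_t|)$, and $|\nu_t|$ is dominated by a linear birth process with immigration. This proves the last assertion of the theorem. \qed

\subsection{Proof of Corollary \ref{cor:fixed}}

Condition on $\nu_0$ and put $e=\eta+\|\mu_0-\xi_0\|_\BL$. We may assume that $e$ is small. Let $\xi'$ solve \eqref{eq:pide} with the displaced kernels and $\xi'_0=\mu_0$. Since $\|\nabla S_tf\|_\infty\le Ct^{-1/2}\|f\|_\infty$, as long as $|\xi'_t|\le\sup_{s\le T}|\xi_s|+1$ we have
\[
|\xi'_t-\xi_t|\le Cet^{-1/2}+C\int_0^t|\xi'_s-\xi_s|\,ds .
\]
Hence $\int_0^t|\xi'_s-\xi_s|\,ds\le Ce$, and \eqref{eq:pide} gives $|\la f,\xi'_t-\xi_t\ra|\le Ce\|f\|_{C^1}$. With $f=1$ this shows that the mass condition persists up to time $T$. Now apply Theorem \ref{thm:fixed} to $\xi'$. \qed

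\section{Details of the proof of Theorem \ref{thm:main}}\label{s:short}

Constants hidden in $\lesssim$ do not depend on $\gamma$, $\eps$ or the scale $\delta$ introduced below. In Sections \ref{ss:multi}, \ref{ss:ident} and \ref{ss:stab} we assume $\theta\le\Theta$, and they may depend on $\Theta$. Exponents denoted by $c$ are positive and depend only on $d$ and $D_+/D_-$. By Lemmas \ref{lem:mass} and \ref{lem:pde} the masses are bounded, so we may assume that $\zeta$ is small.

\subsection{Mass control}\label{ss:mass}

Let $\omega_r$ be the probability density proportional to $e^{-|x|/(4r)}$, and put
\[
G_r=(r^{-2}-\Delta)^{-1}\omega_\eps=\int_0^\infty e^{-s/r^2}P_s\omega_\eps\,ds,\qquad \eps\le r\le1 .
\]
We have
\begin{equation}\label{eq:G}
P_s\omega_\eps\lesssim\omega_{\eps+\sqrt s},\qquad \int G_r=r^2,\qquad G_r\le G_1\lesssim\gamma\theta,\qquad G_1\gtrsim\gamma\theta\ \text{ on }|z|\le\eps .
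\end{equation}

Call a nonnegative function of one or several positions \emph{slow} if moving one argument by at most $\eps$ changes it by a factor of at most $2$. For $r\ge\eps$ the logarithm of $\omega_r$ is $(4\eps)^{-1}$-Lipschitz, and this property survives convolution with positive measures. All slowness claims below follow from this and from $e^{5/8}<2$.

The basic observation is that
\begin{equation}\label{eq:slow}
\text{if $W$ is slow, a second order reaction never increases }\la W,\mu^{(n)}\ra .
\end{equation}
Indeed, two products occupy the positions of the reactants. A single product $z$ lies within $\eps$ of both reactants $x$ and $y$, so $W(z,\cdot)\le W(x,\cdot)+W(y,\cdot)$.

\begin{lemma}\label{lem:exp}
There is $c_0>0$ with the following property. Let $t_1\le T+1$, and let $g_t(x)\ge0$ be smooth, bounded and slow in $x$. Suppose that $\partial_tg+D\Delta g\le0$ for all $D\in[D_-,D_+]$ and that $\int_0^{t_1}\|g_t\|_\infty dt\le c_0$. Put $m=\sup_t\la g_t,\rho^*+b\ra$. Then, for $y\ge0$,
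\[
\PP\Big(\sup_{t\le t_1}\la\log(1+g_t),\nu_t\ra>y+C\gamma m\Big)\le e^{-y}.
\]
\end{lemma}

\begin{proof}
Let $\bar k=\max_i\sum_ok_i^o$ and $c_0=e^{-4\bar k(T+2)}$. Put
\[
\tilde g_t=g_t\exp\Big(4\bar k\int_t^{t_1}(1+\|g_s\|_\infty/c_0)\,ds\Big).
\]
Then $g\le\tilde g\le g/c_0$ and $\partial_t\tilde g+D\Delta\tilde g\le-4\bar k\tilde g(1+\tilde g)$.

Let $Z_t$ be the product of $1+\tilde g_t(x)$ over all particles. The time dependence and the diffusion contribute at most $-4\bar kZ\la\tilde g,\nu\ra$ to its drift. A first order reaction multiplies $Z$ by at most $(1+2\tilde g)^2/(1+\tilde g)\le1+4\tilde g$, so these reactions contribute at most $4\bar kZ\la\tilde g,\nu\ra$. Second order reactions do not increase $Z$, as in \eqref{eq:slow}. Births contribute at most $C\gamma mZ$.

Thus $e^{-C\gamma mt}Z_t$ is a nonnegative supermartingale. Expanding the product and using Assumption \ref{as:init} gives $\E Z_0\le e^{C\gamma m}$. The maximal inequality completes the proof.
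\end{proof}

We need one function that is a supersolution for all diffusivities at once. Put
\[
a=\tfrac12\Big(\frac{D_-}{2D_+}\Big)^{d/2},\qquad \phi_s=s^{-a}\int_{D_-s}^{2D_+s}H_u\,du .
\]
On the range of integration $H_u\le(2a)^{-1}H_{2D_+s}$, so $a\phi_s/s\le D_+s^{-a}H_{2D_+s}$. Hence, for every $D\in[D_-,D_+]$,
\begin{equation}\label{eq:barrier}
(\partial_s-D\Delta)\phi_s=s^{-a}\big[(2D_+-D)H_{2D_+s}+(D-D_-)H_{D_-s}\big]-\frac as\phi_s\ge0 .
\end{equation}
Also $\int\phi_s\asymp s^{1-a}$ and $\phi_s\lesssim s^{1-a-d/2}$, with a matching lower bound on $|x|\le2\sqrt s$.

\begin{lemma}\label{lem:mass}
We have $\E\sup_{t\le T}|\mu_t|^2\lesssim1$. Let $L=8\log\gamma$, and let $\tau$ be the first time at which one of the conditions
\[
|\mu_t|\le C_0,\qquad \operatorname{supp}\mu_t\subset\bar B(0,L),\qquad \mu_t(B(x,r))\le C_0(r^{d-2+a}+\gamma^{-1})\quad(x\in\R^d,\ \eps\le r\le1)
\]
fails. For a suitable constant $C_0$, $\PP(\tau\le T)\lesssim\gamma^{-1}$.
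\end{lemma}

\begin{proof}
Lemma \ref{lem:exp} with a constant $g$ gives the claims on the total mass. The function $\varphi=\exp(\frac14\sqrt{1+|x|^2})$ is slow and $\Delta\varphi\lesssim\varphi$, so $e^{-Ct}(1+\la\varphi,\mu_t\ra)$ is a supermartingale. A particle outside $\bar B(0,L)$ forces $\la\varphi,\mu_t\ra\ge\gamma$. This has probability $O(\gamma^{-1})$.

For $d=1$ the third condition follows from the first. Let $d\ge2$. Fix $x_0$, $t_1$ and $r\in[\eps,1]$, and put
\[
g_t(x)=c_1r^{d-2+a}(\phi_s*\omega_r)(x-x_0),\qquad s=t_1-t+r^2 .
\]
Then $\|g_t\|_\infty\lesssim c_1r^as^{-a}$. By \eqref{eq:barrier}, Lemma \ref{lem:exp} applies when $c_1$ is a small constant, and $m\lesssim r^{d-2+a}$. For $t\in[t_1-r^2,t_1]$ we have $g_t\gtrsim r^{-a}$ on $B(x_0,r)$, so $\log(1+g_t)\gtrsim1+\log(1/r)$ there.

Take $y=(3d+1)\log(1/r)+\gamma r^{d-2+a}$. We obtain $\nu_t(B(x_0,r))\lesssim1+\gamma r^{d-2+a}$ throughout this time window, except with probability $e^{-y}\lesssim\gamma^{-2}r^{d+3}$. For each $r=2^n\eps\le1$, the set $\bar B(0,L)\times[0,T]$ is covered by $O(L^dr^{-d-2})$ such cylinders. The total failure probability is $O(L^d\gamma^{-2})$. Any ball of radius in $[\eps,1]$ is covered, within $\bar B(0,L)$, by boundedly many of these balls of comparable radius.
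\end{proof}

Covering space by balls, we get for $t<\tau$, $r\ge\eps$ and $\eps\le\delta\le1$
\begin{equation}\label{eq:morrey}
\omega_r*\mu_t\lesssim(r\wedge1)^{a-2}+\gamma^{-1}r^{-d},\qquad G_\delta*\mu_t\lesssim\delta^a+\theta .
\end{equation}
The second bound follows from the first and \eqref{eq:G}.

\subsection{Two- and three-particle estimates}\label{ss:multi}

From here to the end of Section \ref{ss:stab}, $\delta\le1$ is a scale with $\delta\ge\zeta^{1/2}$ and $\gamma\delta^d\ge1$.

\begin{lemma}\label{lem:two}
For every slow $\varphi$ on $\R^d$, $\ \E\int_0^T\la\varphi,\mu_t^{(2)}\ra\,dt\lesssim\int\varphi$.
\end{lemma}

\begin{proof}
Fix $v\in\R^d$ and let $W=G_1(\cdot-v)$. Since $\Delta G_1=G_1-\omega_\eps$, \eqref{eq:slow} gives
\[
\cA\la W,\mu^{(2)}\ra\le-2D_-\la\omega_\eps(\cdot-v),\mu^{(2)}\ra+C\la W,\mu^{(2)}\ra+C(1+\theta)|\mu| .
\]
The last term accounts for births, and for the new pair formed by two products of a first order reaction, which contributes $O(\gamma^{-2}\|G_1\|_\infty)$. Also $\E\la W,\mu_0^{(2)}\ra\lesssim1$. By Gronwall's inequality, $\E\int_0^T\la\omega_\eps(\cdot-v),\mu^{(2)}_t\ra dt\lesssim1$ uniformly in $v$. A slow function satisfies $\varphi\lesssim\varphi*\omega_\eps$, so it remains to integrate in $v$.
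\end{proof}

\begin{lemma}\label{lem:three}
$\displaystyle\E\int_0^{\tau\wedge T}\la\omega_\eps(x_1-x_2)G_\delta(x_1-x_3),\mu_t^{(3)}\ra\,dt\lesssim\delta^a+\zeta^c$.
\end{lemma}

\begin{proof}
By \eqref{eq:morrey} and Lemma \ref{lem:two}, the left side is $O(\delta^a+\theta)$. This suffices if $d=1$, or if $d=2$ and $\eps\ge\gamma^{-2/a}$. Otherwise put $r=\gamma^{-2/a}$ if $d=2$, and $r=\eps^{1-a/(2d)}$ if $d\ge3$. Then $\eps\le r\le\delta$, and we split $G_\delta=(G_\delta-G_r)+G_r$.

\emph{The far part.} By \eqref{eq:G} and \eqref{eq:morrey}, for $t<\tau$,
\[
(G_\delta-G_r)*\mu_t\lesssim\delta^a+\gamma^{-1}\int_0^\infty\min(1,s/r^2)\,e^{-s}(\eps+\sqrt s)^{-d}\,ds .
\]
The last term is $O(\gamma^{-1}\log\gamma)$ if $d=2$. If $d\ge3$ it is $O(\theta(\eps/r)^{1/2})$, because $\min(1,s/r^2)\le(s/r^2)^{1/4}$. By Lemma \ref{lem:two}, the far part contributes $O(\delta^a+\zeta^c)$.

\emph{The near part.} Write $G=G_r$, $z=x_1-x_2$ and $y=x_1-x_3$. Put
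\[
\beta=\min\Big(\frac{D_-}{3D_+},\frac1d\Big),\qquad p=\frac{1+\beta}2,\qquad W=G(z)^pG(y)^p .
\]
The function $W$ is slow. With $\ell=\nabla G/G$,
\[
\Delta G^p=G^p\big(pr^{-2}-p\,\omega_\eps/G-p(1-p)|\ell|^2\big).
\]
If the three particles have types $i,j,k$, their diffusion acts on $W$ as $D_{ij}\Delta_z+D_{ik}\Delta_y+2D_i\nabla_z\cdot\nabla_y$. The mixed term is at most $D_ip^2(|\ell(z)|^2+|\ell(y)|^2)W$. The choice of $\beta$ gives $pD_i\le(1-p)D_{ij}$ for all types, so the negative gradient terms absorb it. Since $G\lesssim\gamma\theta$, the diffusion of $W$ is at most
\begin{equation}\label{eq:diffW}
Cr^{-2}W-C^{-1}\frac{\omega_\eps(z)}{G(z)}W\le Cr^{-2}W-C^{-1}(\gamma\theta)^{\beta-1}\omega_\eps(z)G(y).
\end{equation}

To bound $W$ itself, let $e(z)=e^{-|z|/(8r)}$. Then
\[
2W\le\frac{G(z)^{2p}}{e(z)}e(y)+\frac{G(y)^{2p}}{e(y)}e(z).
\]
The kernel of $(r^{-2}-\Delta)^{-1}$ is $r^{2-d}B(\cdot/r)$, where $B(z)\lesssim e^{-|z|/2}$ at infinity and $B\in L^{1+\beta}$. Jensen's inequality, and then the Cauchy--Schwarz inequality, give
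\[
\int G^{2p}/e\lesssim r^{2-(d-2)\beta},\qquad \int G^p\lesssim r^{d-(d-2)p}.
\]
The function $G^{2p}/e$ is slow, and $e*\mu_t\lesssim r^{d-2+a}+\gamma^{-1}$ for $t<\tau$. By Lemma \ref{lem:two},
\begin{equation}\label{eq:intW}
r^{-2}\,\E\int_0^{\tau\wedge T}\la W,\mu_t^{(3)}\ra dt\lesssim(r^{d-2+a}+\gamma^{-1})\,r^{-(d-2)\beta}.
\end{equation}

Now apply Dynkin's formula to $\la W,\mu^{(3)}\ra$ up to time $\tau\wedge T$. Second order reactions do not increase it. The initial value and the births contribute $O((\int G^p)^2)$, by Assumption \ref{as:init} and Lemma \ref{lem:two}. This is dominated by the right side of \eqref{eq:intW}. First order reactions contribute drift at most $C\la W,\mu^{(3)}\ra+C\gamma^{-1}(\gamma\theta)^p\la G^p,\mu^{(2)}\ra$, where the second term comes from triples containing both products.

Put $X=\gamma\theta r^{d-2}\gtrsim1$. Combining these bounds with \eqref{eq:diffW} and Lemma \ref{lem:two},
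\begin{align*}
\E\int_0^{\tau\wedge T}\la\omega_\eps(z)G(y),\mu_t^{(3)}\ra dt
&\lesssim(\gamma\theta)^{1-\beta}\Big[(r^{d-2+a}+\gamma^{-1})r^{-(d-2)\beta}+\gamma^{-1}(\gamma\theta)^pr^{d-(d-2)p}\Big]\\
&=X^{1-\beta}r^a+\theta X^{-\beta}+\theta r^2X^{1-p}\lesssim Xr^a+\theta X^{-\beta}.
\end{align*}
If $d=2$, then $X=\gamma\theta$ and this is $O(\gamma^{-\beta})$. If $d\ge3$, then $X=\eps^{-a(d-2)/(2d)}$ and $Xr^a\le\eps^{a/2}$, so it is $O(\eps^c)$.
\end{proof}

\subsection{The limiting system}

The following is essentially known \cite{FMT}. We include a proof on $\R^d$ with the uniformity that we need.

\begin{lemma}\label{lem:pde}
For rates in a bounded set of nonnegative values, \eqref{eq:rd} has a unique mild solution in $L^\infty(0,T;L^1\cap L^\infty)$. It is nonnegative and uniformly bounded in this space, and it depends on the rates in a Lipschitz way in $L^\infty(0,T;L^1)$. Moreover $\int_0^T\|\rho_t-P_{\delta^2}\rho_t\|_1dt\lesssim\delta$.
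\end{lemma}

\begin{proof}
Local existence, uniqueness and nonnegativity are standard. Since outcomes have at most two particles, $\sum_jR_j(u)\le C\sum_ju_j$ for $u\ge0$. This bounds $\|\rho_t\|_1$.

Test the sum of the equations against $\phi_{t_1-t+r^2}(x-x_0)$ and use \eqref{eq:barrier}. This gives $\rho_{t_1}(B(x_0,r))\lesssim r^{d-2+2a}$ for $r\le1$. Hence $P_s\rho_t\lesssim s^{a-1}$ for bounded $s$. Since $|R(\rho)|\lesssim(1+\|\rho\|_\infty)|\rho|$, Duhamel's formula yields
\[
\|\rho_t\|_\infty\lesssim1+\int_0^t(t-s)^{a-1}\|\rho_s\|_\infty ds .
\]
The singular Gronwall inequality gives the uniform bound, and with it global existence. Lipschitz dependence follows from Gronwall's inequality in $L^1$. The last claim follows from $\|\nabla\rho_t\|_1\lesssim t^{-1/2}$.
\end{proof}

\subsection{Identification of the limit}\label{ss:ident}

For $\lambda\in\R^J$ let $V(o,z)=\sum_{o'}\Pi(o'|o,z)\lambda(o')$, and write $V_{ij}=V((i,j),\cdot)$. These functions are linear in $\lambda$ and bounded by $2|\lambda|$. Put
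\[
h_{ij}=\gamma(V_{ij}-\lambda_i-\lambda_j),\qquad q_{ij}=\sum_oK_{ij}^o\,\big(V(o,\cdot)-V_{ij}\big).
\]
Then $|q_{ij}|\lesssim|\lambda|\omega_\eps$, and the backward equation of the pair process reads
\begin{equation}\label{eq:back}
D_{ij}(1-\Delta)h_{ij}=q_{ij}.
\end{equation}
By \eqref{eq:psi}, \eqref{eq:back} and the symmetry of $(1-\Delta)^{-1}$, we have $\int q_{ij}(1-\psi_{ij})=\gamma^{-1}\int K_{ij}\psi_{ij}h_{ij}$. Therefore
\begin{equation}\label{eq:intq}
\int q_{ij}=\int(q_{ij}+\gamma^{-1}K_{ij}h_{ij})\psi_{ij}=\sum_o\kappa_{ij}^o(\lambda(o)-\lambda_i-\lambda_j).
\end{equation}

The corrector is the short-range part of $h_{ij}$, namely $g_{ij}=D_{ij}^{-1}\int_0^{2\delta^2}P_sq_{ij}\,ds$. Put
\[
\bar G=\int_0^{2\delta^2}P_s\omega_\eps\,ds\lesssim G_\delta,\qquad \Gamma=\int_0^{2\delta^2}s^{-1/2}P_{2s}\omega_\eps\,ds .
\]
Both functions are slow, and $\int\Gamma\lesssim\delta$. We have
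\begin{equation}\label{eq:g}
\begin{gathered}
D_{ij}\Delta g_{ij}=P_{2\delta^2}q_{ij}-q_{ij},\qquad |g_{ij}|\lesssim|\lambda|\bar G,\qquad |\nabla g_{ij}|\lesssim|\lambda|\Gamma,\\
\gamma^{-1}|h_{ij}-g_{ij}|\lesssim|\lambda|(\gamma^{-1}\delta^{-d}+\delta^2).
\end{gathered}
\end{equation}
The last bound follows from $D_{ij}(h_{ij}-g_{ij})=\int_{2\delta^2}^\infty e^{-s}P_sq_{ij}\,ds-\int_0^{2\delta^2}(1-e^{-s})P_sq_{ij}\,ds$. The function $g_{ij}$ is $C^1$ with bounded Laplacian, so It\^o's formula applies to it by mollification.

For $f\in C_b^2$, let $g^f((x,i),(y,j))$ be $g_{ij}(x-y)$ computed with $\lambda=\frac12(f(x)+f(y))$. This is symmetric in the two particles. Define
\[
F_t(f)=\la f,\mu_t\ra+\tfrac12\la g^f,\mu_t^{(2)}\ra,\qquad u_t=P_{\delta^2}\mu_t .
\]

\begin{proposition}\label{prop:ident}
There are processes $e_0,e_1,e_2\ge0$, not depending on $f$, such that for $t<\tau$
\[
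\Big|\cA F_t(f)-\la\cL f,\mu_t\ra-\int f\cdot(R(u_t)+b)\,dx\Big|\le\sum_{k=0}^2\|\nabla^kf\|_\infty\,e_k(t).
\]
They satisfy $\E\int_0^{\tau\wedge T}e_0\lesssim\delta^a+\delta^{-d-1}\zeta^c$, and $\E\int_0^{\tau\wedge T}e_k\lesssim\delta^k$ for $k=1,2$.
\end{proposition}

\begin{proof}
We compute each part of the generator. Norms of $f$ are supremum norms. Every error term listed has the stated integral by Lemmas \ref{lem:two} and \ref{lem:three}.

Let $\epsilon_f=\eps\|\nabla f\|+(\gamma^{-1}\delta^{-d}+\delta^2)\|f\|$. If $x$ and $y$ are within $O(\eps)$ of a point $x'$, and $\lambda=f(x')$, then \eqref{eq:g} gives
\begin{equation}\label{eq:own}
f_i(x)+f_j(y)+\gamma^{-1}g^f((x,i),(y,j))=V_{ij}(x-y)+O(\epsilon_f).
\end{equation}

\emph{Diffusion.} This contributes $\la\cL f,\mu\ra+\frac12\la P_{2\delta^2}q-q,\mu^{(2)}\ra$, where $q$ is evaluated like $g^f$. Derivatives falling on $f$ give an error $O(\|\nabla f\|\la\Gamma,\mu^{(2)}\ra+\|\nabla^2f\|\la\bar G,\mu^{(2)}\ra)$.

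\emph{Second order reactions.} By \eqref{eq:own}, the part of $\gamma F$ involving only the reacting particles changes by $V(o,x-y)-V_{ij}(x-y)+O(\epsilon_f)$. This contributes $\frac12\la q,\mu^{(2)}\ra+O(\epsilon_f\la\omega_\eps,\mu^{(2)}\ra)$, and so cancels the singular term of the diffusion. Since $G_\delta$ is slow, pairs involving a third particle contribute $O(\|f\|\la\omega_\eps(x_1-x_2)G_\delta(x_1-x_3),\mu^{(3)}\ra)$.

\emph{First order reactions.} By \eqref{eq:own} with $\lambda=f(x)$, the part of $\gamma F$ involving only the reactant $(x,i)$ and its products changes by $V(o,w)-f_i(x)+O(\epsilon_f)$. By Definition \ref{def:eff}, this gives the linear part of $R$ applied to $\mu$ and tested against $f$, up to $O(\epsilon_f)$. Replacing $\mu$ by $u$ costs $O(\delta\|\nabla f\|)$. Pairs involving other particles contribute $O(\|f\|\la\bar G,\mu^{(2)}\ra)$.

\emph{Births.} These contribute $\int f\cdot b+O(\delta^2\|f\|)$.

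It remains to treat $\frac12\la P_{2\delta^2}q,\mu^{(2)}\ra$. Since $q_{ij}$ is supported in $|z|\le\eps$, we may replace $P_{2\delta^2}q_{ij}$ by $(\int q_{ij})H_{2\delta^2}$ at a cost $O(\eps\delta^{-d-1}\|f\|)$. Write
\[
H_{2\delta^2}(x-y)=\int H_{\delta^2}(v-x)H_{\delta^2}(v-y)\,dv .
\]
Inside this integral, replace $\lambda=\frac12(f(x)+f(y))$ by $f(v)$, at a cost $O(\delta\|\nabla f\|\la\omega_\delta,\mu^{(2)}\ra)$. Then replace $\mu^{(2)}$ by $\mu\otimes\mu$, at a cost $O(\gamma^{-1}\delta^{-d}\|f\|)$. By \eqref{eq:intq}, what remains is the quadratic part of $\int f\cdot R(u)$.
\end{proof}

Define $M_t(f)=F_t(f)-F_0(f)-\int_0^t\cA F_s(f)\,ds$. For each realization this is a continuous linear functional of $f\in C^2_b$, and for each fixed $f$ it is a local martingale. Put $\Psi_t=\la\bar G,\mu_t^{(2)}\ra$.

\begin{lemma}\label{lem:mart}
There is a random variable $Z$ with $\E Z\lesssim\gamma^{-c}$ such that $|M_t(f)|\le Z\|f\|_{C^{d+3}}$ for all $f$ and all $t\le T$ with $t<\tau$. Moreover
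\[
\E\Big[1_{\{\tau>T\}}\sup_{t\le T}\Psi_t\Big]\lesssim\delta^{a/2}+\gamma^{-c}.
\]
\end{lemma}

\begin{proof}
We first show that, for fixed $f$,
\begin{equation}\label{eq:M}
\E\sup_{t\le T}|M_{t\wedge\tau}(f)|^2\lesssim\gamma^{-c}\|f\|_{C^1}^2 .
\end{equation}
Let $\|f\|_{C^1}=1$. By \eqref{eq:morrey} the jumps are $O(\gamma^{-1})$, and by Lemma \ref{lem:two} their expected number is $O(\gamma)$. So they contribute $O(\gamma^{-1})$ to the expected bracket. By \eqref{eq:g} and \eqref{eq:morrey}, the Brownian part of the bracket grows at a rate bounded by a constant times
\[
\gamma^{-1}+\gamma^{-2}\sum_n\Big(\gamma^{-1}\sum_{m\ne n}\Gamma(x_n-x_m)\Big)^2 .
\]

Let $l=\gamma^{-1/(4d)}$, and split $\Gamma=\Gamma'+\Gamma''$ according to whether $s\le l^2$ or $s>l^2$ in its definition. Since $\Gamma''\lesssim l^{-d}$, that part contributes $O(\gamma^{-1/2})$. For $\Gamma'$ use the Cauchy--Schwarz inequality with the weight $e(z)=e^{-|z|/(8(l+\eps))}$. The contribution is at most $\gamma^{-1}\|e*\mu\|_\infty\la\Gamma'^2/e,\mu^{(2)}\ra$. The function $\Gamma'^2/e$ is slow, and by \eqref{eq:G}
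\[
\int\Gamma'^2/e\lesssim\int_0^l\!\!\int_0^l(\eps+v+v')^{-d}\,dv\,dv'\lesssim\gamma\theta .
\]
By Lemma \ref{lem:two}, its expected time integral is bounded by a constant times $\theta$ times any bound for $e*\mu$ valid before $\tau$. If $d\ge2$ and $\eps\le l$, then $e*\mu\lesssim l^a+\gamma^{-1}$. Otherwise $\theta\lesssim\gamma^{-1/2}$ and $e*\mu\lesssim1$. Doob's inequality gives \eqref{eq:M}.

Before time $\tau$, $M_t(f)$ depends only on the values of $f$ in a ball of radius $O(L)$. Multiply $f$ by a smooth cutoff for this ball. The Fourier transform of the result is $O(L^d\|f\|_{C^{d+3}}(1+|k|)^{-d-3})$. So we may take
\[
Z=CL^d\sum_j\int(1+|k|)^{-d-3}\sup_{t\le T}|M_{t\wedge\tau}(e^{ik\cdot x}1_j)|\,dk ,
\]
where $1_j$ is the indicator of type $j$. Then $\E Z\lesssim\gamma^{-c}$ by \eqref{eq:M}, with a smaller $c$.

Since $|\nabla\bar G|\lesssim\Gamma$, the martingale part $N$ of $\Psi$ also satisfies \eqref{eq:M}. Since $\Delta\bar G\le P_{2\delta^2}\omega_\eps$, \eqref{eq:slow} and \eqref{eq:morrey} show that the drift of $\Psi$ is at most $C\delta^{a-2}$ before $\tau$. Compare $\Psi_t$ with its average over the preceding time interval of length $t_0=\delta^{2-a/2}$, or with $\Psi_0$ if $t<t_0$. On $\{\tau>T\}$ this gives
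\[
\sup_{t\le T}\Psi_t\le\Psi_0+t_0^{-1}\int_0^T\Psi_s\,ds+Ct_0\delta^{a-2}+2\sup_{t\le T}|N_t| .
\]
Both $\E\Psi_0$ and $\E\int_0^T\Psi_s\,ds$ are $O(\delta^2)$, which proves the last claim.
\end{proof}

\subsection{Stability and proof of part (a)}\label{ss:stab}

Fix a realization with $\tau>T$, a time $t\le T$, and a function $f^\circ$ with $\|f^\circ\|_\infty\le1$ and $\mathrm{Lip}(f^\circ)\le1$. Let $v_s=P_{\delta^2}\rho_s$ and $A_s=R'(\frac12(u_s+v_s))$. Since $R$ is quadratic, $R(u)-R(v)=A(u-v)$ and $|A|\lesssim1+|u|$. Let $f_s$ solve the backward equation
\[
\partial_sf+\cL f+P_{\delta^2}(A^{\mathsf T}f)=0,\qquad f_t=P_{\delta^2}f^\circ .
\]
This test function is anticipating. That is harmless, because the bounds of Proposition \ref{prop:ident} and Lemma \ref{lem:mart} hold for all $f$ simultaneously.

By \eqref{eq:morrey} and Gaussian derivative bounds, for bounded $\sigma\ge0$,
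\[
\|\nabla^kP_{\sigma+\delta^2}(A_s^{\mathsf T}f_s)\|_\infty\lesssim(\sigma+\delta^2)^{a/2-1-k/2}\|f_s\|_\infty .
\]
Duhamel's formula and the singular Gronwall inequality give $\|f_s\|_\infty\lesssim1$. The same formula then gives
\begin{equation}\label{eq:dual}
\|\nabla^kf_s\|_\infty\lesssim\delta^{a-k}\quad(k\ge1),\qquad \|\nabla^k\partial_sf_s\|_\infty\lesssim\delta^{a-2-k}\quad(k\ge0).
\end{equation}

Integration by parts in time gives, for this realization,
\[
F_t(f_t)-F_0(f_0)=\int_0^t\big(F_s(\partial_sf_s)+\cA F_s(f_s)\big)ds+M_t(f_t)-\int_0^tM_s(\partial_sf_s)\,ds .
\]
Insert Proposition \ref{prop:ident} and subtract the weak form of \eqref{eq:rd}. By the choice of $f$,
\[
\la\partial_sf+\cL f,\mu-\rho\ra+\int f\cdot(R(u)-R(v))\,dx=0 .
\]
The remaining term $\int f\cdot(R(v)-R(\rho))\,dx$ has time integral $O(\delta)$ by Lemma \ref{lem:pde}. Replacing $f_t$ by $f^\circ$ also costs $O(\delta)$. Using \eqref{eq:dual}, we obtain on $\{\tau>T\}$
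\begin{align*}
\sup_{t\le T}\|\mu_t-\rho_t\|_\BL\lesssim{}&\delta+\delta^{-1}\|\mu_0-\rho_0\|_\BL+\sup_{t\le T}\Psi_t+\delta^{-d-5}Z\\
&+\int_0^T\big(e_0+\delta^{a-1}e_1+\delta^{a-2}(e_2+\Psi_s)\big)ds .
\end{align*}
The expectation of the right side on this event is $O(\delta^{a/2}+\delta^{-d-5}\zeta^c)$, and we may assume $c\le1$. The event $\{\tau\le T\}$ contributes $O(\gamma^{-1/2})$ by Lemma \ref{lem:mass}. The admissible choice $\delta=\zeta^{c/(2d+12)}$ proves (a). \qed

\subsection{Proof of part (b)}\label{ss:dilute}

Here $\theta\ge1$, so $d\ge2$, and constants do not depend on $\theta$. We show that, apart from a small fraction of particles, only the two products of one first order reaction ever meet.

Put $\delta=\zeta^{1/3}$ and $\epsilon_*=\theta^{-1}+\zeta^{1/6}$. Let $\hat G=G_1/(\gamma\theta)$ and $\varphi=(1-\Delta)^{-1}\hat G$. By \eqref{eq:G}, $\hat G\gtrsim1$ on $|z|\le\eps$, $\int\hat G=(\gamma\theta)^{-1}$, and
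\[
\|\varphi\|_\infty\lesssim(\gamma\theta)^{-1}\int_0^\infty se^{-s}(\eps+\sqrt s)^{-d}ds\lesssim\zeta^{1/2}.
\]
Along the pair process, $\hat G(z)$ killed at release is a supermartingale. Hence $1-\psi_{ij}\lesssim\hat G$, and
\begin{equation}\label{eq:Vhat}
|V_{ij}-\lambda_i-\lambda_j|\lesssim|\lambda|\hat G .
\end{equation}

\emph{Marks.} Each particle is \emph{single}, a \emph{twin}, or \emph{red}, according to the following rules.
\begin{itemize}
\item Initial particles and particles created from $\varnothing$ are single. In a first order reaction of a single particle, one product is single and two products are twins of each other.
\item Twins \emph{separate} at rate $1/\delta$ and become single. When they react with each other, two products remain twins and one product is single.
\item If a twin undergoes a first order reaction, its products and its partner become red.
\item If a particle that is not red is within distance $\eps$ of a particle other than its partner, both become red, together with their partners. We call this a \emph{contact}.
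\item Products of red particles are red.
\end{itemize}
Thus every second order reaction is between twins or between red particles.

The expected number of twin pairs created is $O(\gamma)$, and each lives for a mean time at most $\delta$. The number $n_t$ of twin pairs satisfies $dn\le(\bar k|\nu|-n/\delta)dt+dN$, where the martingale $N$ has expected bracket $O(\gamma)$. Hence $\E\sup_tn_t\lesssim\gamma\delta+\gamma^{1/2}$.

For small $\delta$ we have $D_{ij}\Delta\varphi-\varphi/\delta\le-D_{ij}\hat G$. So, for each twin pair, the expected value of $\hat G(z)$ at separation (counted as zero if it does not separate) is
\begin{equation}\label{eq:sep}
O(\delta^{-1}\|\varphi\|_\infty)=O(\zeta^{1/6}).
\end{equation}

\emph{Red particles are rare.} Let $Y$ be $\gamma^{-1}$ times the sum of $\hat G(x-y)$ over all pairs of particles that are neither partners nor both red. Then $\E Y_0\lesssim\theta^{-1}$. Second order reactions do not increase $Y$, as in \eqref{eq:slow}. Diffusion and first order reactions contribute drift at most $CY$, and births at most $C|\mu|/\theta$. Separations contribute $O(\zeta^{1/6})$ in expectation, by \eqref{eq:sep}. Each contact lowers $Y$ by at least a constant times $\gamma^{-1}$.

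By Gronwall's inequality, the expected number of contacts is $O(\gamma\epsilon_*)$. The expected number of first order reactions of twins is $O(\gamma\delta)$. Red particles multiply at a bounded rate. So the expected maximum number of red particles is $O(\gamma\epsilon_*)$.

\emph{The linear equation.} Let $(\cG f)_i=D_i\Delta f_i+\sum_o\kappa_i^o(f(x)(o)-f_i(x))$, and put
\[
r_t(f)=\la f,\mu_t-\mu_0\ra-\int_0^t\big(\la\cG f,\mu_s\ra+\la f,b\ra\big)ds .
\]
We claim that $\E\sup_{t\le T}|r_t(f)|\lesssim\epsilon_*\|f\|_{C^2}$. Let $\|f\|_{C^2}=1$. Let $\gamma F^*$ be the sum of $f$ over single particles, plus the sum of $V_{ij}(z)$ over twin pairs. For each pair, $\lambda$ is frozen at the value of $f$ at the position of its parent. By the bounds above, $\E\sup_t|F^*_t-\la f,\mu_t\ra|\lesssim\epsilon_*$.

Births, and the diffusion and first order reactions of single particles, give $F^*$ the drift $\la\cG f,\mu\ra+\la f,b\ra$ and a martingale with expected bracket $O(\gamma^{-1})$. The error in this drift has expectation $O(\epsilon_*)$.

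Along a twin pair, $V$ is bounded and has bounded drift by \eqref{eq:back}, where a reaction with at most one product is read as a jump to $\lambda(o)$. The drift contributes $O(\delta)$ per pair in expectation. It\^o's formula for $V^2$ shows that the martingale part has expected bracket $O(1)$. The martingales of different pairs are orthogonal, so together they contribute $O(\gamma^{-1/2})$ to $F^*$.

When a pair separates, or reacts leaving at most one product, $V$ is replaced by values of $f$. The particles have then moved a mean distance $O(\eps+\delta^{1/2})$ from their parent. By \eqref{eq:Vhat} and \eqref{eq:sep}, the mean error per pair is $O(\zeta^{1/6})$. Finally, each event that turns particles red changes $\gamma F^*$ by $O(1)$. This proves the claim.

Let $\rho^\circ$ solve \eqref{eq:rd} with the second order rates set to zero. The semigroup $e^{t\cG}$ is bounded on each $C_b^k$ for $t\le T$, and
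\[
\la f,\mu_t-\rho^\circ_t\ra=\la e^{t\cG}f,\mu_0-\rho_0\ra+r_t(f)+\int_0^tr_{t-s}(\cG e^{s\cG}f)\,ds .
\]
Hence $\E\sup_t|\la f,\mu_t-\rho_t^\circ\ra|\lesssim\epsilon_*\|f\|_{C^4}$. By \eqref{eq:kappa} the second order effective rates are $O(\theta^{-1})$, so Lemma \ref{lem:pde} gives $\sup_t\|\rho_t-\rho^\circ_t\|_1\lesssim\theta^{-1}$. This proves (b). \qed

\end{document}
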